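\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}
\newcommand\B{{\mathbb B}}
\newcommand\one{{\mathbf 1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Occupation times of long-range exclusion by stirring]
{Occupation times of long-range exclusion:\\ a short proof of the scaling limits by stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For symmetric exclusion on $\ZZ^d$ with jump rates of order $|\cdot|^{-(d+\alpha)}$, in equilibrium, Bernardin, Gon\c{c}alves and Sethuraman showed that additive functionals scale to fractional Brownian motions with Hurst parameter $H\in[1/2,3/4]$. We give a short proof of their theorem. Given the stirring process, the leading part of the functional is a linear or quadratic form in independent variables, and its coefficients are controlled by return probabilities alone. For functions of degree two, the proof also upgrades their one-time limit to a functional one.

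For asymmetric rates in $d=1$ at density $1/2$, the same tools give a short derivation of their variance bounds, including the change at $\alpha=3/2$.
\end{abstract}

\maketitle

\section{Introduction}

In the exclusion process, particles on $\ZZ^d$ attempt jumps at rate one, with displacement law $p$, and a jump succeeds when its target is vacant. We start the process $\eta_t$ from the invariant Bernoulli measure $\nu_\rho$, $0<\rho<1$, and study
$$\Gamma_f(t)=\int_0^t f(\eta_r)\,dr$$
for mean-zero local functions $f$. The basic example is the centered occupation time of the origin, for which $f(\eta)=\eta(0)-\rho$.

Bernardin, Gon\c{c}alves and Sethuraman \cite[Theorem 2.11]{BGS} found the scaling limits of $\Gamma_f$ when $p$ is symmetric with a power-law tail. Our aim is a simpler proof of all three parts of that theorem.

\subsection{Finite-range models}
When $p$ is symmetric and the variance of $\Gamma_f(t)$ is $O(t)$, the limit is Brownian by the Kipnis--Varadhan theorem \cite{KV}. The functions with this property were characterized in \cite{SX}. The occupation time in $d\le2$ has a larger variance. Kipnis \cite{K} proved its central limit theorem by a martingale decomposition, and Sethuraman \cite{S} proved the functional version. Gon\c{c}alves and Jara \cite{GJ} gave another approach in $d=1$, through a local Boltzmann--Gibbs principle and the density fluctuation field.

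Functions of degree two in $d=1$ are harder; see \cite{QJS}. Gu, Yang and Zhao \cite{GYZ} recently treated them in detail for nearest-neighbor speed-change models, using the Green's function of two excluding particles.

\subsection{Long-range models}
The proof in \cite{BGS} follows the martingale route. It splits the occupation time into an initial term and a martingale, and proves a limit theorem for each. This requires Fourier estimates of Green's functions in each regime of $(d,\alpha)$, an exponential martingale, and a law of large numbers for the quadratic variation. Tightness is referred to \cite{S}, and the degree-two case to \cite{K}. We know of no other proof of the long-range theorem. The associated moderate deviations are studied in \cite{XZ}.

\subsection{Connection with the stirring process}
We condition instead on all the clocks of the stirring construction. The occupation time then equals $\sum_x\ell_x(t)(\eta_0(x)-\rho)$, where $\ell_x(t)$ is the time that the label started from $x$ spends at the origin. This is a sum of independent variables, so the main task is a law of large numbers for $\sum_x\ell_x(t)^2$. That takes a few lines, because the local times of distinct labels are negatively correlated. The limiting covariance follows by polarization, and tightness by a fourth moment bound. In degree two the sum becomes a quadratic form, and one trace inequality shows that it is asymptotically normal. Neither the spatial behavior of a Green's function nor the order of the degree-two variance is needed.

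The ingredients have precedents. Conditioning on the stirring was used for the current and the tagged particle in \cite{A83,DF,PS}. Fractional Brownian limits have been obtained from independently colored random partitions in \cite{HS,DW,IW}, and our degree-one argument is of that type. Lemma \ref{negative} is a second-order form of known comparisons between exclusion and independent walks \cite{Li,A85,GHM}. Lemma \ref{moments} is a version of Kac's moment formula.

The other principal result of \cite{BGS}, Theorem 2.14 there, concerns asymmetric jumps, and we treat it in the last section. As in \cite{BGS}, we use the variational method of \cite{LQSY,B} with linear test functions. A single application of Liggett's inequality replaces the free-particle approximation and the two-particle Fourier integrals.

\subsection{Notation and plan of the article}
Following \cite{BGS}, we write $u\approx v$ if $u/v$ stays between two positive constants, and $u\sim v$ if $u/v$ has a finite positive limit. Constants $c,C>0$ may change from line to line. Section \ref{results} states the results and Section \ref{tools} collects standard tools. Section \ref{symmetric} proves the scaling limits, and Section \ref{asymmetric} the asymmetric bounds.

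\section{Definitions and main results}\label{results}

Let $p$ be a probability on $\ZZ^d\setminus\{0\}$, with symmetric part $s(z)=(p(z)+p(-z))/2$ and antisymmetric part $a=p-s$. We assume, for some $\alpha>0$, that as $|z|\to\infty$
\begin{equation}\label{tail}
s(z)\sim|z|^{-1-\alpha}\ \text{ if }d=1,\qquad s(z)\approx|z|^{-d-\alpha}\ \text{ if }d\ge2 .
\end{equation}
This covers the long-range kernels of \cite{BGS}, and implies that $s$ is irreducible. Let $\eta^{x,y}$ be the configuration $\eta\in\{0,1\}^{\ZZ^d}$ with the values at $x$ and $y$ exchanged, and put $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$. The generator is
$$\mc Lf(\eta)=\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\,\nabla_{x,y}f(\eta).$$

For a local function $f$ with $\int f\,d\nu_\rho=0$, set
$$\sigma_t^2(f)=\E\,\Gamma_f(t)^2,\qquad L_f(\lambda)=\int_0^\infty e^{-\lambda t}\sigma_t^2(f)\,dt .$$
We call $f$ \emph{admissible} if $\sigma_t^2(f)=O(t)$. Its \emph{degree} $\deg f\in\{1,2,\dots,\infty\}$ is the order of vanishing at $z=\rho$ of the polynomial $\mu_f(z)=\int f\,d\nu_z$.

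\subsection{Symmetric jumps}
Let $\B_H$ be the continuous centered Gaussian process with covariance $\frac12(t^{2H}+u^{2H}-|t-u|^{2H})$.

\begin{theorem}\label{main}
Let $p=s$, and let $f\not\equiv0$ be local with mean zero. Put
$$H=\begin{cases}
1-1/(2\alpha)&\text{if } d=1,\ \deg f=1,\ 1<\alpha<2,\\
3/4&\text{if } d=1,\ \deg f=1,\ \alpha\ge2,\\
1/2&\text{in all other cases.}
\end{cases}$$
Then, as $N\to\infty$, the processes $\Gamma_f(Nt)/\sigma_N(f)$ converge weakly to $\B_H(t)$, in the uniform topology on every bounded time interval.
\end{theorem}

\begin{remark}
This contains parts (i)--(iii) of \cite[Theorem 2.11]{BGS}. Part (iii), where $d=1$, $\deg f=2$ and $\alpha\ge2$, is stated there only for one fixed time.
\end{remark}

\subsection{Asymmetric jumps}
Write $L_f^{(S)}$ for the transform $L_f$ of the process with kernel $s$.

\begin{theorem}\label{asym}
Let $d=1$ and $\rho=1/2$, and let $f$ be local of degree one. The following hold as $\lambda\downarrow0$.
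\begin{itemize}
\item If $\alpha=1$, then $L_f(\lambda)\sim\lambda^{-2}|\log\lambda|$. If $1<\alpha<3/2$, then $L_f(\lambda)\sim\lambda^{1/\alpha-3}$. In both cases $L_f/L_f^{(S)}\to1$.
\item If $3/2\le\alpha<2$, then $c\lambda^{-2-1/(2\alpha)}\le L_f(\lambda)\le C\lambda^{1/\alpha-3}$. In particular, $L_f(\lambda)\approx\lambda^{-7/3}$ at $\alpha=3/2$.
\item If $\alpha=2$, then $c\lambda^{-9/4}|\log\lambda|^{1/4}\le L_f(\lambda)\le C\lambda^{-5/2}|\log\lambda|^{-1/2}$.
\item If $\alpha>2$, then $c\lambda^{-9/4}\le L_f(\lambda)\le C\lambda^{-5/2}$. If also $p$ has nonzero mean, then $L_f\approx L_f^{(FR)}$, the transform for any finite-range kernel with nonzero mean and irreducible symmetric part.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.14]{BGS} with two differences. The limit $L_f/L_f^{(S)}\to1$ is an addition. On the other hand, the statement in \cite{BGS} has $\sim$ at $\alpha=3/2$ as well. The argument there gives matching upper and lower bounds, as does ours; we do not prove that $\lambda^{7/3}L_f(\lambda)$ converges at this value of $\alpha$.
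\end{remark}

\section{Tools}\label{tools}

In Sections \ref{tools} and \ref{symmetric} the dynamics is symmetric. Its generator is $\mc S=\sum_{\{x,y\}}s(y-x)\nabla_{x,y}$ and its semigroup is $T_t$. The inner product and norm of $L^2(\nu_\rho)$ are $\ip{\cdot,\cdot}$ and $\|\cdot\|$.

\subsection{Resolvent norms}
For $\lambda>0$, let
\begin{align*}
\|f\|_{1,\lambda}^2&=\ip{f,(\lambda-\mc S)f}=\lambda\|f\|^2+\tfrac12\sum_{\{x,y\}}s(y-x)\|\nabla_{x,y}f\|^2,\\
\|f\|_{-1,\lambda}^2&=\int_0^\infty e^{-\lambda t}\ip{f,T_tf}\,dt=\sup_{\varphi\text{ local}}\frac{\ip{f,\varphi}^2}{\|\varphi\|_{1,\lambda}^2}.
\end{align*}
The function $\ip{f,T_rf}=\|T_{r/2}f\|^2$ is nonnegative and nonincreasing in $r$. Hence
\begin{equation}\label{monotone}
\frac{\sigma_t^2(f)}t=2\int_0^t\Big(1-\frac rt\Big)\ip{f,T_rf}\,dr\quad\text{increases to}\quad\sigma^2(f):=2\sup_{\lambda>0}\|f\|_{-1,\lambda}^2 ,
\end{equation}
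and $\sigma^2(f)>0$ if $f\not\equiv0$. The stationary process is reversible and ergodic \cite[Section VIII.1]{Li}. For such a process, the Kipnis--Varadhan theorem \cite{KV} says that $N^{-1/2}\Gamma_f(N\cdot)$ converges weakly to $\sigma(f)\B_{1/2}$, in the uniform topology, whenever $\sigma^2(f)<\infty$.

\subsection{Fourier estimates}
The rate-one random walk with kernel $s$ has transition probability
$$q_t(x)=\int e^{ik\cdot x-t\theta(k)}\,dk,\qquad\theta(k)=\sum_zs(z)(1-\cos k\cdot z),$$
where $dk$ is normalized Lebesgue measure on $[-\pi,\pi]^d$. Write $q_t=q_t(0)$.

\begin{lemma}\label{return}
We have $q_t(x)\le q_t\le Ct^{-d/2}$. If $d=1$, then $q_t\sim1/b_t$, where $b_t=t^{1/\alpha}$, $(t\log t)^{1/2}$, $t^{1/2}$ for $\alpha<2$, $\alpha=2$, $\alpha>2$ respectively.
\end{lemma}

\begin{proof}
Irreducibility gives $\theta(k)\ge c|k|^2$, and the first claim follows. If $d=1$, then in the three respective cases
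\begin{equation}\label{theta}
\theta(k)\sim\vartheta(k):=|k|^\alpha,\quad k^2\log(10/|k|),\quad k^2\qquad\text{as }k\to0 .
\end{equation}
These follow from \eqref{tail} by a Riemann sum, by splitting the sum at $|z|=1/|k|$, and by dominated convergence. Thus $t\theta(v/b_t)\to c|v|^{\alpha\wedge2}$. On $[-\pi,\pi]$ we have $\theta\approx\vartheta$, and $\vartheta(k)/|k|^{\alpha\wedge1}$ is nondecreasing in $|k|$. So $t\theta(v/b_t)\ge c|v|^{\alpha\wedge1}$ for $1\le|v|\le\pi b_t$ and large $t$. Substitute $k=v/b_t$ and use dominated convergence.
\end{proof}

\subsection{Stirring and duality}
We recall Harris's construction; see \cite[Chapter VIII]{Li}. Each pair $\{x,y\}$ carries an independent Poisson clock of rate $s(y-x)$. When it rings, the contents of $x$ and $y$ are exchanged. Let $\pi_{r,t}$ be the bijection of $\ZZ^d$ produced by the rings in $(r,t]$. Each label $t\mapsto\pi_{0,t}x$ is a random walk with kernel $s$, and bijections over disjoint time intervals are independent. The exclusion process is given by $\eta_t(\pi_{0,t}x)=\eta_0(x)$, with $\eta_0$ independent of the clocks.

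Let $\xi_x=(\eta(x)-\rho)/\sqrt{\rho(1-\rho)}$ and $\Psi_A=\prod_{x\in A}\xi_x$ for finite $A$. The $\Psi_A$ are orthonormal, and
\begin{equation}\label{duality}
\Psi_A(\eta_t)=\sum_B\one\{\pi_{0,t}B=A\}\Psi_B(\eta_0),\qquad\ip{\Psi_B,T_t\Psi_A}=\P(\pi_{0,t}B=A).
\end{equation}

Let $F$ be a bounded symmetric function on $(\ZZ^d)^n$ that is positive semidefinite in each pair of variables. Liggett's inequality \cite[Proposition VIII.1.7]{Li} states that
\begin{equation}\label{liggett}
\E F(\pi_{0,t}x_1,\dots,\pi_{0,t}x_n)\le\E F(X^1_t,\dots,X^n_t),
\end{equation}
where the $X^i$ are independent walks started from the distinct points $x_i$. The choice $F=\prod_i\one_A(x_i)$, with $n=|A|$, gives
\begin{equation}\label{setreturn}
q_t^A:=\P(\pi_{0,t}A=A)\le(nq_t)^n .
\end{equation}

Put $A_1=\{0\}$ and $A_2=\{0,e_1\}$, where $e_1$ is the first unit vector. The next lemma is the usual reduction to monomials, as in \cite{SX,BGS}.

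\begin{lemma}\label{reduction}
Every mean-zero local $f$ can be written as $f=c_1\Psi_{A_1}+c_2\Psi_{A_2}+g$, where $g$ is admissible, and $c_n=0$ exactly when $\mu_f^{(n)}(\rho)=0$.
\end{lemma}

\begin{proof}
Expand $f$ as a finite sum $\sum_{B\ne\emptyset}f_B\Psi_B$, and let $c_n=\sum_{|B|=n}f_B$. This is a positive multiple of $\mu_f^{(n)}(\rho)$. The remainder $g$ is a linear combination of functions $\Psi_B$ with $|B|\ge3$ and differences $\Psi_B-\Psi_{A_n}$ with $|B|=n\le2$. The former are admissible, since $q_t^B=O(t^{-3/2})$ by \eqref{setreturn}. By irreducibility, each of the latter is a finite sum of terms $\nabla_{x,y}\Psi_D$ with $s(y-x)>0$. These are admissible by \eqref{monotone}, because uniformly in $\lambda$,
\[|\ip{\nabla_{x,y}\Psi_D,\varphi}|=|\ip{\Psi_D,\nabla_{x,y}\varphi}|\le C\|\varphi\|_{1,\lambda}.\qedhere\]
\end{proof}

\subsection{Forms in independent variables}
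Let $n\in\{1,2\}$ and $Z=\sum_{|B|=n}m_B\Psi_B$, with deterministic coefficients, finitely many of them nonzero. For $n=1$ put $\delta(Z)=\sum_Bm_B^4$. For $n=2$ put $\delta(Z)=\tr M^4$, where $M_{xy}=m_{\{x,y\}}$ and $M_{xx}=0$. The following facts are classical; see \cite{dJ} for the quadratic case.

\begin{lemma}\label{clt}
We have $\E Z^4\le C(\sum_Bm_B^2)^2$. Along a sequence with $\sum_Bm_B^2\to v$ and $\delta(Z)\to0$, the law of $Z$ converges to $\mc N(0,v)$.
\end{lemma}

\begin{proof}
By Burkholder's inequality, martingale differences satisfy $\|\sum D_i\|_4^2\le C\sum\|D_i\|_4^2$. For $n=1$ this is the first claim. For $n=2$, order the sites and apply it twice to $Z=\sum_y\xi_y\sum_{x<y}M_{xy}\xi_x$.

For $n=1$ the second claim is Lyapunov's theorem. For $n=2$, replace the $\xi_x$ one at a time by independent standard Gaussians. Since $Z$ is affine in $\xi_x$, Taylor's formula shows that replacing $\xi_x$ changes $\E e^{iuZ}$ by at most $C|u|^3\,\E|\sum_yM_{xy}\xi_y|^3\le C|u|^3(M^2)_{xx}^{3/2}$. The total change is at most $C|u|^3\delta(Z)^{1/4}\tr M^2\to0$. As $\tr M=0$, the Gaussian form equals $\frac12\sum_i\mu_i(\zeta_i^2-1)$, where the $\mu_i$ are the eigenvalues of $M$ and the $\zeta_i$ are independent standard Gaussians. Lyapunov's theorem applies, since $\sum_i\mu_i^4=\delta(Z)$.
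\end{proof}

\section{Proof of results: Symmetric jumps}\label{symmetric}

Fix $n\in\{1,2\}$ and $A=A_n$. Abbreviate $\Gamma=\Gamma_{\Psi_A}$, $\sigma_t=\sigma_t(\Psi_A)$ and $G(t)=G_n(t)=\int_0^tq_r^A\,dr$. Since $G$ is concave and $\sigma_t^2=2\int_0^tG(r)\,dr$,
\begin{equation}\label{sigmaG}
tG(t)\le\sigma_t^2\le2tG(t).
\end{equation}
By \eqref{duality},
\begin{equation}\label{representation}
\Gamma(t)=\sum_{|B|=n}\ell_B(t)\Psi_B(\eta_0),\qquad\ell_B(t)=\int_0^t\one\{\pi_{0,r}B=A\}\,dr .
\end{equation}
The sum is almost surely finite, and the $\ell_B$ are independent of $\eta_0$. Given the clocks, $\Gamma(t)$ is therefore a form as in Lemma \ref{clt}, with variance
$$V(t)=\sum_B\ell_B(t)^2,\qquad\E V(t)=\sigma_t^2 .$$

\subsection{Local times of the labels}

\begin{lemma}\label{moments}
For integers $j\ge1$, we have $\E\sum_B\ell_B(t)^j\le j!\,t\,G(t)^{j-1}$.
\end{lemma}

\begin{proof}
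At any time exactly one set of labels occupies $A$. Hence
\begin{equation}\label{kac}
\sum_B\ell_B(t)^j=j!\int_{0<r_1<\dots<r_j<t}\ \prod_{i<j}\one\{\pi_{r_i,r_{i+1}}A=A\}\,dr_1\cdots dr_j .
\end{equation}
The factors are independent, with means $q^A_{r_{i+1}-r_i}$.
\end{proof}

\begin{lemma}\label{negative}
Let $W_x=\int_0^t\one\{\pi_{0,r}x=0\}\,dr$. Then $\Cov(W_x,W_y)\le0$ for $x\ne y$.
\end{lemma}

\begin{proof}
The conditional expectation of $W_x$, given the clocks up to time $r\le t$, is
$$W_x(r)=\int_0^r\one\{\pi_{0,v}x=0\}\,dv+\int_0^{t-r}q_v(\pi_{0,r}x)\,dv .$$
This is a bounded martingale of finite variation, which jumps only when label $x$ moves. Thus $\Cov(W_x,W_y)=\E\sum_{r\le t}\Delta W_x(r)\Delta W_y(r)$. Two labels move at the same instant only when they are exchanged with each other, and then $\Delta W_x(r)=-\Delta W_y(r)$.
\end{proof}

\begin{proposition}\label{lln}
We have $\E V(t)^2\le8\sigma_t^4$ for all $t$. If $G(\infty)=\infty$, then $V(t)/\sigma_t^2\to1$ in $L^2$ as $t\to\infty$.
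\end{proposition}

\begin{proof}
For $r\le u\le t$, put $Y_{r,u}=\int_u^t\one\{\pi_{r,v}A=A\}\,dv$ and $Y_r=Y_{r,r}$. Then $V(t)=2\int_0^tY_r\,dr$ by \eqref{kac}, and
\begin{equation}\label{Ybound}
\E Y_{r,u}^2=2\int_{u<v<w<t}q^A_{v-r}\,q^A_{w-v}\,dv\,dw\le2G(t)\big[G(t)-G(u-r)\big].
\end{equation}
In particular $\E Y_r^2\le2G(t)^2$, which with \eqref{sigmaG} gives the first claim. Next, $Y_r-Y_{r,u}$ depends on the clocks up to time $u$, and $Y_u$ on those after $u$. Therefore
$$\Var V(t)=8\int_{0<r<u<t}\Cov(Y_{r,u},Y_u)\,dr\,du .$$

If $n=1$, condition on $\pi_{r,u}0=x$. By Lemma \ref{negative}, applied to the clocks in $(u,t]$, every $x\ne0$ contributes a nonpositive amount. So $\Cov(Y_{r,u},Y_u)\le q_{u-r}\Var Y_u\le2q_{u-r}G(t)^2$, and
$$\Var V(t)/\sigma_t^4\le16\,G(t)/t\to0 .$$

If $n=2$, then $q_v^A\le C/v$ by \eqref{setreturn}, so $G(t)-G(u-r)\le C\log\frac t{u-r}$. By \eqref{Ybound} and Schwarz's inequality, $\Cov(Y_{r,u},Y_u)\le CG(t)^{3/2}(\log\frac t{u-r})^{1/2}$. Integrating,
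\[\Var V(t)/\sigma_t^4\le CG(t)^{-1/2}\to0 .\qedhere\]
\end{proof}

\begin{lemma}\label{lyapunov}
Suppose $G(\infty)=\infty$. Let $Z_t=\sum_{|B|=n}m_B\Psi_B$ have coefficients that depend on the clocks and satisfy $|m_B|\le C\ell_B(t)/\sigma_t$. Then $\E\,\delta(Z_t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
If $n=1$, Lemma \ref{moments} and \eqref{sigmaG} give $\E\,\delta(Z_t)\le CG(t)/t\to0$.

If $n=2$, write $\ell_{xy}=\ell_{\{x,y\}}(t)$, $\ell_{xx}=0$ and $\tau_x=\sum_y\ell_{xy}$. Using $2ab\le a^2+b^2$ and symmetry twice, and then Schwarz's inequality,
$$\sum_{x,y,z,w}\ell_{xy}\ell_{yz}\ell_{zw}\ell_{wx}\le\sum_{x,y}\ell_{xy}^2\tau_x\tau_y\le\sum_{x,y}\ell_{xy}^2\tau_x^2\le\Big(\sum_{x,y}\ell_{xy}^3\Big)^{1/2}\Big(\sum_x\tau_x^5\Big)^{1/2}.$$
Here $\tau_x$ is the time label $x$ spends at $0$ plus the time it spends at $e_1$. So Lemma \ref{moments}, for $n=2$ and for $n=1$, bounds the expectation of the right side by $C(tG_2(t)^2)^{1/2}(tG_1(t)^4)^{1/2}$. Since $G_1(t)\le C\sqrt t$,
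\[\E\,\delta(Z_t)\le\frac{CG_1(t)^2}{tG_2(t)}\le\frac C{G_2(t)}\to0 .\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Steps 1--3 prove the theorem for $f=\Psi_A$ when $G(\infty)=\infty$. Step 4 deduces the general case.

\smallskip
\noindent\emph{Step 1: tightness.} Let $0\le t-r\le1$. By stationarity, Lemma \ref{clt}, Proposition \ref{lln} and \eqref{monotone},
$$\E\big(\Gamma(Nt)-\Gamma(Nr)\big)^4\le C\,\E V(N(t-r))^2\le C\sigma_{N(t-r)}^4\le C(t-r)^2\sigma_N^4 .$$
By Kolmogorov's criterion, $\Gamma(N\cdot)/\sigma_N$ is tight. This step does not use $G(\infty)=\infty$.

\smallskip
\noindent\emph{Step 2: $\sigma_{Nt}^2/\sigma_N^2\to t^{2H}$ for $t>0$.} If $d=n=1$ and $\alpha>1$, integrating $q_t\sim1/b_t$ twice gives $\sigma_t^2\sim t^2/b_t$, and the claim follows. In all other cases $q_r^A\le C/r$, by Lemma \ref{return} and \eqref{setreturn}. Then $G(Nt)=G(N)+O(1)$ and
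$$\sigma_{Nt}^2=2Nt\,G(Nt)-2\int_0^{Nt}rq_r^A\,dr=2Nt\,G(N)+O(N).$$
Since $G(N)\to\infty$, the claim holds with $H=1/2$.

\smallskip
\noindent\emph{Step 3: finite-dimensional distributions.} Fix finitely many $t_i>0$ and real $\beta_i$. By \eqref{representation},
$$Z:=\sum_i\beta_i\frac{\Gamma(Nt_i)}{\sigma_N}=\sum_Bm_B\Psi_B(\eta_0),\qquad m_B=\sum_i\beta_i\frac{\ell_B(Nt_i)}{\sigma_N}.$$
For $r\le u$, relabeling by $\pi_{0,r}$ shows that $\sum_B(\ell_B(u)-\ell_B(r))^2$ has the law of $V(u-r)$. Polarization, Proposition \ref{lln} and Step 2 now give, in probability,
$$\sigma_N^{-2}\sum_B\ell_B(Nt_i)\ell_B(Nt_j)\to\tfrac12\big(t_i^{2H}+t_j^{2H}-|t_i-t_j|^{2H}\big).$$
Hence $\sum_Bm_B^2\to v:=\Var\sum_i\beta_i\B_H(t_i)$ in probability. Also $\delta(Z)\to0$ in probability, by Lemma \ref{lyapunov} with $t=N\max_it_i$. Apply Lemma \ref{clt} along almost surely convergent subsequences. It shows that $\E[e^{iZ}\mid\text{clocks}]\to e^{-v/2}$ in probability, and so $\E e^{iZ}\to e^{-v/2}$. With Step 1, this proves that $\Gamma(N\cdot)/\sigma_N$ converges weakly to $\B_H$.

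\smallskip
\noindent\emph{Step 4: general $f$.} Write $f=c_1\Psi_{A_1}+c_2\Psi_{A_2}+g$ as in Lemma \ref{reduction}, and let $n=\deg f$. By \eqref{setreturn}, $G_2(t)\le4\int_0^tq_r^2\,dr$. Thus $G_2\le4G_1$, and $G_2=o(G_1)$ if $G_1(\infty)=\infty$.

Suppose $n\le2$ and $G_n(\infty)=\infty$. By \eqref{sigmaG}, each nonzero term $h$ of the decomposition, other than $c_n\Psi_{A_n}$, has $\sigma_N(h)=o(\sigma_N(\Psi_{A_n}))$. Moreover $\Gamma_h(N\cdot)/\sigma_N(h)$ is tight, by Step 1 or by the Kipnis--Varadhan theorem. So $\Gamma_h(N\cdot)/\sigma_N(\Psi_{A_n})\to0$ in probability in the uniform topology, and $\sigma_N(f)/\sigma_N(\Psi_{A_n})\to|c_n|>0$. The result for $f$ follows from that for $\Psi_{A_n}$.

Otherwise every term of the decomposition is admissible, and $H=1/2$ by Lemma \ref{return}. The result is then the Kipnis--Varadhan theorem together with \eqref{monotone}. \qed

\section{Proof of results: Asymmetric jumps}\label{asymmetric}

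Now let $d=1$, $\rho=1/2$ and $\alpha\ge1$. The symbols $T_t$, $\pi_{r,t}$ and $\|\cdot\|_{\pm1,\lambda}$ still refer to the symmetric dynamics. On local functions, $\mc L=\mc S+\mc A$ and $\mc L^*=\mc S-\mc A$, where
$$\mc A=\sum_{z\ge1}a(z)\mc A_z,\qquad\mc A_z=\sum_xJ_{x,x+z},\qquad J_{x,y}=(\eta(x)-\eta(y))\nabla_{x,y}.$$
By stationarity, $L_f(\lambda)=2\lambda^{-2}R_f$ with $R_f=\ip{f,(\lambda-\mc L)^{-1}f}$. We use the variational formula (see \cite{S,LQSY})
\begin{equation}\label{variational}
R_f=\sup_{g\text{ local}}\big\{2\ip{f,g}-\|g\|_{1,\lambda}^2-\|\mc Ag\|_{-1,\lambda}^2\big\}\le\|f\|_{-1,\lambda}^2 .
\end{equation}
To derive it, let $u=(\lambda-\mc L)^{-1}f$. Local functions are a core for $\mc L$ and for $\mc L^*$. Hence $R_f=\|u\|_{1,\lambda}^2=\sup_w\{2\ip{u,w}-\|w\|_{-1,\lambda}^2\}$, and $w$ may be restricted to the dense set of functions $(\lambda-\mc L^*)g$ with $g$ local. Expanding, with $\ip{g,\mc Ag}=0$, gives \eqref{variational}. We also see that $f\mapsto R_f^{1/2}$ is a norm.

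Let $K=\|\xi_0\|_{-1,\lambda}^2=\int_0^\infty e^{-\lambda t}q_t\,dt=\int(\lambda+\theta(k))^{-1}dk$. By Lemma \ref{return},
\begin{equation}\label{K}
K\sim|\log\lambda|,\quad\lambda^{1/\alpha-1},\quad(\lambda|\log\lambda|)^{-1/2},\quad\lambda^{-1/2}
\end{equation}
for $\alpha=1$, $1<\alpha<2$, $\alpha=2$, $\alpha>2$ respectively.

\subsection{A lower bound for the occupation time}

\begin{proposition}\label{lower}
Let $\gamma=1$ if $\alpha>1$, and $\gamma=3/4$ if $\alpha=1$. Then
$$\int\frac{dk}{\lambda+\theta(k)+CK|k|^{2\gamma}}\le R_{\xi_0}\le\int\frac{dk}{\lambda+\theta(k)}=K .$$
\end{proposition}

\begin{proof}
The upper bound is in \eqref{variational}. For the lower bound, take $g=\sum_x\phi(x)\xi_x$ with $\phi$ finitely supported, and put $\phi_z=\phi(\cdot+z)-\phi$. Since $\xi_x=2\eta(x)-1$,
$$\mc A_zg=\sum_x\phi_z(x)(1-\xi_x\xi_{x+z})=-\sum_x\phi_z(x)\Psi_{\{x,x+z\}} .$$
By \eqref{duality} and Young's convolution inequality,
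$$\ip{\mc A_zg,T_t\mc A_zg}\le\|\phi_z\|_{\ell^2}^2\ \P\big(|\pi_{0,t}z-\pi_{0,t}0|=z\big).$$
The kernel $F(x,y)=\one\{|x-y|=z\}+2\cdot\one\{x=y\}$ is positive semidefinite, because its Fourier transform is $2\cos kz+2\ge0$. So \eqref{liggett} bounds the last probability by $4q_{2t}\le4q_t$, and
$$\|\mc A_zg\|_{-1,\lambda}^2\le4K\|\phi_z\|_{\ell^2}^2\le16Kz^{2\gamma}\int|k|^{2\gamma}|\hat\phi(k)|^2\,dk .$$
As $\sum_{z\ge1}|a(z)|z^\gamma<\infty$, the triangle inequality and \eqref{variational} give
$$R_{\xi_0}\ge\int\big(2\hat\phi-D|\hat\phi|^2\big)\,dk,\qquad D(k)=\lambda+\theta(k)+CK|k|^{2\gamma}.$$
By continuity this holds for all real $\phi\in\ell^2$. Take $\hat\phi=1/D$.
\end{proof}

\subsection{Proof of Theorem \ref{asym}: the bounds}
First let $f=\xi_0$. We combine Proposition \ref{lower} with \eqref{theta} and \eqref{K}.

If $\alpha=1$, then $K|k|^{3/2}=o(\theta(k))$ uniformly on $0<|k|\le K^{-3}$. The remaining $k$ contribute $O(\log K)$ to either integral. Hence $R_{\xi_0}/K\to1$.

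If $1<\alpha<3/2$, substitute $k=\lambda^{1/\alpha}v$. Then $Kk^2/\lambda\approx\lambda^{3/\alpha-2}v^2\to0$. By dominated convergence the two integrals, multiplied by $\lambda^{1-1/\alpha}$, have the same positive limit. Again $R_{\xi_0}/K\to1$.

If $\alpha\ge3/2$, keep only $|k|\le(\lambda/K)^{1/2}$. On this set $\theta(k)\le C\lambda$, since $\theta(k)\le C\lambda^{\alpha-1/2}$ for $\alpha<2$ and $\theta(k)\le C\lambda|\log\lambda|/K$ for $\alpha\ge2$. Hence
$$c(\lambda K)^{-1/2}\le R_{\xi_0}\le K .$$

By \eqref{K}, these are the stated estimates. For general $f$ of degree one, put $h=f-c_1\xi_0$. Lemma \ref{reduction}, \eqref{setreturn} and \eqref{variational} give $R_h\le C+C\int_0^\infty e^{-\lambda t}q_t^2\,dt$. This is $O(1)$ for $\alpha<2$ and $O(|\log\lambda|)$ for $\alpha\ge2$, so $R_h=o(R_{\xi_0})$. By the triangle inequality, $R_f/R_{\xi_0}\to c_1^2>0$. The argument also applies when $a=0$, which gives $L_f/L_f^{(S)}\to1$ for $\alpha<3/2$. \qed

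\subsection{Proof of Theorem \ref{asym}: comparison with finite range}
Consider any kernel with finite second moment, mean $m\ne0$ and irreducible symmetric part. We show that the order of $R_f$ does not depend on the kernel. Among finite-range kernels, such comparisons are due to Sethuraman \cite{S2}.

Let $\mc D(\varphi)=\sum_x\|\nabla_{x,x+1}\varphi\|^2$. Writing a transposition as a product of adjacent ones gives
\begin{equation}\label{path}
\sum_x\|\nabla_{x,x+z}\varphi\|^2\le4z^2\mc D(\varphi).
\end{equation}
Conversely, by irreducibility, an adjacent transposition is a product of boundedly many transpositions with positive rate. So $\|\varphi\|_{1,\lambda}^2\approx\lambda\|\varphi\|^2+\mc D(\varphi)$, uniformly in $\varphi$ and $\lambda$.

Let $\kappa_z$ be the least constant such that, for all local $\varphi$ and $\psi$,
$$|\ip{\psi,(\mc A_z-z\mc A_1)\varphi}|\le\kappa_z\sqrt{\mc D(\varphi)\mc D(\psi)} .$$
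Then $\kappa_1=0$. For $z\ge2$, put $y=x+\lfloor z/2\rfloor$, $w=x+z$ and $U=J_{x,w}-J_{x,y}-J_{y,w}$. Since $J_{x,y}+J_{x,y}^*$ is multiplication by $2(\eta(y)-\eta(x))$, we have $U^*=-U$. Let $\bar\varphi$ be the average of $\varphi$ over the permutations of the sites $x,y,w$. Then $U\bar\varphi=0$, so
$$|\ip{\psi,U\varphi}|=|\ip{\psi-\bar\psi,U(\varphi-\bar\varphi)}|\le6\|\psi-\bar\psi\|\,\|\varphi-\bar\varphi\| .$$
Also $\|\varphi-\bar\varphi\|\le C(\|\nabla_{x,y}\varphi\|+\|\nabla_{y,w}\varphi\|)$. Summing over $x$ and using \eqref{path}, we get
$$\kappa_z\le\kappa_{\lfloor z/2\rfloor}+\kappa_{\lceil z/2\rceil}+Cz^2 .$$
As $\lfloor z/2\rfloor^2+\lceil z/2\rceil^2\le\frac59z^2$, induction gives $\kappa_z\le C'z^2$. Summing against $a(z)$ yields $\|(\mc A-\frac m2\mc A_1)g\|_{-1,\lambda}\le C\|g\|_{1,\lambda}$. Therefore, uniformly in $g$ and $\lambda$,
$$\|g\|_{1,\lambda}^2+\|\mc Ag\|_{-1,\lambda}^2\approx\|g\|_{1,\lambda}^2+\|\mc A_1g\|_{-1,\lambda}^2 .$$
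Up to constants, the right side does not depend on the kernel. By \eqref{variational}, neither does $R_f$. \qed

\end{document}
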